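\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\D}{\mathcal{D}}
\newcommand{\DMR}{\mathcal{DMR}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\supp}{\operatorname{Supp}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ddiv}{\operatorname{div}}
\newcommand{\rd}[1]{\lfloor #1\rfloor}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Collapsing dual complexes without the minimal model program}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Resolving a singularity $(0\in X)$ replaces the point by a simple normal
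crossing divisor $E$, and the incidences among the components of $E$ form a cell
complex $\D(E)$. Another resolution gives another complex of the same homotopy
type. De Fernex, Koll\'ar and Xu \cite{dFKX} found a distinguished polyhedron in
this homotopy type, and showed that $\D(E)$ often collapses onto it.

Their proof rests on the minimal model program (MMP) and on weak factorization.
This note gives a proof that uses neither. The collapses are read off from
linear systems on one fixed resolution, and they come from Kawamata--Viehweg
vanishing. The isolated case of their theorem reads as follows; arbitrary pairs
are treated in Theorem \ref{general}.

\begin{thm}[{\cite[Thm.1]{dFKX}}]\label{isolated}
Let $(0\in X)$ be a normal isolated singularity of dimension $\geq 2$ with $K_X$
$\Q$-Cartier. There is a PL homeomorphism class $\DMR(0\in X)$, equal to a point
if $X$ is log terminal, with the following properties. Let $p:Y\to X$ be proper
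and birational, let $E\neq\emptyset$ be the sum of the prime divisors in
$p^{-1}(0)$, and suppose that $(Y,E)$ is dlt.
\begin{enumerate}
\item If $K_Y+E$ is $p$-nef, then $\D(E)$ represents $\DMR(0\in X)$.
\item If $E$ is all of $p^{-1}(0)$, then $\D(E)$ has the simple-homotopy type of
$\DMR(0\in X)$.
\item If $p$ is projective and an isomorphism away from $0$, and $X$ is
$\Q$-factorial, then $\D(E)$ collapses to a subcomplex representing
$\DMR(0\in X)$.
\end{enumerate}
\end{thm}

Here is the method. Take a log resolution $Z$ of a pair $(X,\Delta)$, with its
usual boundary $\Gamma_Z$. A divisor class $L$ on $Z$ determines a subcomplex
$\Sigma(L)\subset\D(\rd{\Gamma_Z})$, made of the strata that are not in the
diminished base locus of $L$; see Definition \ref{cones}. It is the whole complex
if $L$ is ample, and it is the distinguished polyhedron if $L=K_Z+\Gamma_Z$. We
move $L$ along a segment from the first position to the second. There are only
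finitely many strata to lose, so no termination problem arises. A lifting lemma
shows that the strata are lost in free pairs, which gives the following.

\begin{thm}\label{technical}
Let $q:Z\to X$ be a log resolution of a pair $(X,\Delta)$ with non-klt locus $W$.
Suppose that $E:=\supp q^{-1}(W)$ is the support of an effective $\Q$-divisor $M$
such that $-M$ is $q$-nef. Then $\D(E)$ collapses to $\Sigma(K_Z+\Gamma_Z)$. So
does $\D(E)\cap\Sigma\bigl(s(K_Z+\Gamma_Z)-M\bigr)$, for every rational $s\geq0$.
\end{thm}

\begin{say}[What is used]
The proof in \cite{dFKX} calls on weak factorization \cite{AKMW}, on flips,
minimal models and $\Q$-factorializations \cite{BCHM}, on lc and dlt
modifications \cite{OX}, and on the connectedness and intersection theorems for
lc centers \cite{Amb}. None of these is used below, not even to define $\DMR$.

Apart from basic facts on discrepancies, multiplier ideals and cell complexes,
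we need resolution of singularities, Kawamata--Viehweg--Nadel vanishing, and
Izumi's inequality \cite{Izu,Ree}. The last says that if two divisorial
valuations $v,w$ have the same center $x$ on a normal variety $X$, then there is
a constant $C$ such that $w(f)\leq C\,v(f)$ for all $f\in\OO_{X,x}$. The point $x$
need not be closed.
\end{say}

{\it History.} The invariance of the homotopy type, and of the simple-homotopy
type, of $\D(E)$ goes back to \cite{Ste,Thu,Pay}. The closest work to ours is
\cite{dFKX} itself. We take from \cite[Thm.19]{dFKX} the idea of pairing a stratum
with its intersection with one well chosen divisor, and the order in which the
pairs are removed.

Koll\'ar \cite[Thm.17]{Kol21} scaled the MMP by a general ample divisor supported
on the exceptional set, and so dispensed with $\Q$-factoriality over a dlt base.
Our choice of segment is close to his. Burke \cite{Bur} recently streamlined and
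extended the results on varieties of klt type. Both of them run the MMP, and we
know of no earlier proof of Theorem \ref{isolated} that does not.

The view of a dual complex as a set of lc places, used in Lemma
\ref{subdivision}, is well known; see \cite{MN,NX,BM}. Lemma \ref{criterion} is the
relative form of a result of \cite{Nak} and \cite[Prop.2.8]{ELMNP}. The proof of
Lemma \ref{lifting} puts a fraction of the divisor of a section into the boundary
in order to extend that section again. This device belongs to the extension
theory of \cite{Siu,HM06,Tak}; see especially \cite{BP}. Extension theorems were
applied to fibers of resolutions in \cite{HM07}, and were combined with convexity
to avoid flips in \cite{CL}. What we add is that the pairing of strata can be
obtained in this way (Proposition \ref{pairing}), together with the convexity
argument that makes it suffice (Theorem \ref{segment}).

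\begin{say}[Notation and Conventions]\label{notation}
The ground field is algebraically closed of characteristic $0$, and the
terminology is that of \cite{KM,Kol13}. In a \emph{pair} $(X,\Delta)$ the variety
$X$ is normal, $\Delta$ is a $\Q$-divisor with coefficients in $[0,1]$, and
$K_X+\Delta$ is $\Q$-Cartier. The pair is \emph{dlt} if it is lc, and snc at the
generic point of each lc center.

For a proper birational morphism $Y\to X$ with $Y$ normal, $\Gamma_Y$ denotes the
birational transform of $\Delta$ plus all exceptional divisors, the latter with
coefficient $1$. We call $Y$ a \emph{log resolution} if it is smooth and projective
over $X$ and $\Gamma_Y$ has snc support. We call it a \emph{dlt modification} if
$(Y,\Gamma_Y)$ is dlt and $K_Y+\Gamma_Y$ is nef over $X$. By Chow's lemma and
Hironaka's theorem, finitely many given models are dominated by one log
resolution. Every pair also has a log resolution that is an isomorphism over its
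snc locus \cite{Sza}, \cite[10.45]{Kol13}.

Let $E$ be a reduced snc divisor, or the reduced part $\rd\Theta$ of a dlt
boundary. Its \emph{strata} are the irreducible components of the intersections of
its components. In the dlt case they are the lc centers \cite[4.16]{Kol13}. The
complex $\D(E)$ has a $(c-1)$-simplex $v_S$ for each stratum $S$ of codimension
$c$, and $v_S$ is a face of $v_T$ iff $S\supset T$.

If a cell is a proper face of exactly one cell, deleting both is an
\emph{elementary collapse}. A \emph{collapse} is a sequence of these. Collapses
and subdivisions preserve the simple-homotopy type \cite{Coh}.
\end{say}

\section{The dual complex of a divisor class}

In this section and the next, $q:Z\to X$ is projective and birational, $Z$ is
smooth, and $\Gamma$ is a boundary on $Z$ with snc support. On a log resolution we
take $\Gamma=\Gamma_Z$. Ample and nef are meant over $X$, and a \emph{class} is an
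element of $N^1(Z/X)_{\mathbb R}$. A \emph{section} of a divisor is a section over
$q^{-1}(X_0)$ for some affine open $X_0\subset X$. Two sections are multiplied
over the intersection of their domains.

\begin{defn}\label{cones}
Let $S\subset Z$ be an irreducible subvariety. Let $C_S$ be the closed convex cone
of classes spanned by the integral divisors that have a section with nonzero
restriction to $S$. Any affine $X_0$ meeting $q(S)$ can be used to test this
condition. For a class $L$ set
$$
\Sigma(L):=\{v_S : S\text{ is a stratum of }\rd\Gamma\text{ and }L\in C_S\}.
$$
For a reduced divisor $E\leq\rd\Gamma$ set $\Sigma_E(L):=\Sigma(L)\cap\D(E)$. We
record three properties.
\begin{enumerate}
\item $C_S$ contains the nef classes, and the effective divisors whose support does
not contain $S$. If $T\subset S$ then $C_T\subset C_S$, so $\Sigma(L)$ is a
subcomplex. Since $q$ is birational, $C_Z$ contains every class.
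\item Let $L\in C_S$ and let $L'$ be a $\Q$-divisor with $L'-L$ ample. Then every
sufficiently divisible multiple of $L'$ has a section that is nonzero on $S$.
\item For fixed $L$, we have $\Sigma(L+A)=\Sigma(L)$ for all small nef classes $A$.
\end{enumerate}
For (2), approximate $L$ by a positive rational combination $L''$ of spanning
divisors, so closely that $L'-L''$ is ample. Property (3) follows from (1) and
the closedness of the cones.
\end{defn}

\begin{lem}\label{criterion}
Let $L$ be a $\Q$-divisor and $X_0\subset X$ an affine open set meeting $q(S)$.
Write $|L|_\Q$ for the set of effective $\Q$-divisors $B\sim_\Q L$ on
$q^{-1}(X_0)$. Then $L\in C_S$ iff $\inf\{\mult_SB:B\in|L|_\Q\}=0$.
\end{lem}

\begin{proof}
Let $H$ be very ample over $X$. Since $q$ is birational, $-H\sim R\geq 0$ over
$X_0$. If $L\in C_S$ and $\delta>0$ is rational, some $B\in|L+\delta H|_\Q$ does not
contain $S$. Then $B+\delta R\in|L|_\Q$ has multiplicity $\delta\mult_SR$.

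Conversely, let $kL$ be integral and choose $B\in|kL|_\Q$ with $\mult_SB<1$. The
multiplier ideal $\J(B)$ is trivial at the generic point of $S$
\cite[9.5.13]{Laz}. By Nadel vanishing and Castelnuovo--Mumford regularity, the
sheaf $\OO_Z(K_Z+kL+(n+1)H)\otimes\J(B)$ is globally generated over $X_0$, where
$n=\dim Z$. So $L+\frac1k(K_Z+(n+1)H)\in C_S$. Let $k\to\infty$.
\end{proof}

\begin{cor}\label{exceptional}
Suppose that $q$ factors through $\alpha:Z\to Y$, where $Y$ is normal and
$Y\to X$ is proper and birational. Let $L$ be a $\Q$-Cartier divisor on $Y$ and
$F\geq0$ an $\alpha$-exceptional $\Q$-divisor. Then $\alpha^*L+F\in C_S$ iff
$S\not\subset\supp F$ and $\alpha^*L\in C_S$. If $Y$ is smooth and projective over
$X$, then $\alpha^*L\in C_S$ iff $L\in C_{\alpha(S)}$.
\end{cor}

\begin{proof}
The first claim follows from Lemma \ref{criterion} and the equality
$|\alpha^*L+F|_\Q=\alpha^*|L|_\Q+F$. Pulling back sections gives
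$\alpha^*C_{\alpha(S)}\subset C_S$. The remaining implication follows from Lemma
\ref{criterion}, since $\mult_{\alpha(S)}B\leq\mult_S\alpha^*B$ for $B\geq 0$.
\end{proof}

The next lemma is an elementary substitute for weak factorization.

\begin{lem}\label{subdivision}
Let $\alpha:Z\to Y$ be a log resolution of a dlt pair $(Y,\Theta)$. Write
$K_Z+\Theta_Z=\alpha^*(K_Y+\Theta)$, and let $\Theta_Z^{=1}$ be the part with
coefficient $1$. Then $\D(\Theta_Z^{=1})$ is a subdivision of $\D(\rd\Theta)$, and
the interior of $v_S$ lies in the interior of $v_{\alpha(S)}$.
\end{lem}

\begin{proof}
A point of the cone over $v_S$ assigns weights to the components through $S$, and
so defines a monomial valuation. On an snc pair with coefficients $\leq1$, the
divisorial valuations of log discrepancy $0$ are exactly those that are monomial
in the components with coefficient $1$ \cite[Sec.5.1]{JM}. This also applies to
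$(Y,\Theta)$, which is snc at the generic points of its lc centers. So the nonzero
rational points of the cones over the two complexes form the same set: the
positive rational multiples of the valuations $\ord_P$, where $P$ runs through the
divisors of log discrepancy $0$. A valuation with center $S$ on $Z$ has center
$\alpha(S)$ on $Y$.

Let $z_j$ be local equations of the components through $S$, and $y_i$ of those
through $\alpha(S)$. At the generic point of $S$ we have
$\alpha^*y_i=(\text{unit})\cdot\prod_jz_j^{a_{ij}}$. Hence, on the closed cone over
$v_S$, the identification is the linear map $(w_j)\mapsto(\sum_ja_{ij}w_j)$.

These maps glue to a map of cone complexes that is bijective on rational points.
It is surjective, since its image is closed and dense. It is injective, since the
pairs of points in two given cones with equal images form a rational polyhedral
cone, in which the rational points are dense. Thus it is a subdivision.
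\end{proof}

\begin{prop}\label{invariance}
Let $Z$ be a log resolution of $(X,\Delta)$ that dominates a model $Y$.
\begin{enumerate}
\item If $Y$ is a dlt modification, then $\Sigma(K_Z+\Gamma_Z)$ is a subdivision of
$\D(\rd{\Gamma_Y})$.
\item If $Y$ is a log resolution, then $\Sigma(K_Z+\Gamma_Z)$ is a subdivision of
$\Sigma(K_Y+\Gamma_Y)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\alpha:Z\to Y$ be the morphism and $L:=K_Y+\Gamma_Y$. Since $(Y,\Gamma_Y)$ is
dlt, $K_Z+\Gamma_Z=\alpha^*L+F$ with $F$ effective and $\alpha$-exceptional. By Lemma
\ref{subdivision}, the strata $S$ of $\rd{\Gamma_Z}$ not contained in $\supp F$ form
a subdivision of $\D(\rd{\Gamma_Y})$. By Corollary \ref{exceptional},
$\Sigma(K_Z+\Gamma_Z)$ consists of those among them with $\alpha^*L\in C_S$. In case
(1) this always holds, as $L$ is nef. In case (2) it holds iff
$v_{\alpha(S)}\in\Sigma(L)$.
\end{proof}

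\begin{defn}\label{DMR}
Let $\DMR(X,\Delta)$ be the PL homeomorphism class of $\Sigma(K_Z+\Gamma_Z)$, where
$Z$ is a log resolution. It is independent of $Z$ by (\ref{invariance}.2). By
(\ref{invariance}.1) it is represented by the dual complex of every dlt
modification, so it is the class defined in \cite[Def.15]{dFKX}.
\end{defn}

\section{Crossing walls}

In Lemma \ref{lifting}, Proposition \ref{pairing} and Corollary \ref{wall} we count
$Z$ itself as a stratum, to which no cell is attached. The key point is that
vanishing along a boundary divisor can be transferred from a stratum to all of
$Z$.

\begin{lem}\label{lifting}
Assume that $X$ is affine. Let $S$ be a stratum of $\rd\Gamma$ and
$D\leq\rd\Gamma$ a reduced divisor not containing $S$. Let $A$ be a nef
$\Q$-divisor and $\epsilon>0$ a number such that $A-\epsilon D$ is ample. Let
$m\geq1$ and $0\leq k\leq\epsilon m$ be integers such that $N:=m(K_Z+\Gamma+A)$ is
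integral.

If $u\in H^0(Z,N)$ and $u|_S\neq0$ vanishes along $kD|_S$, then $u|_S$ is the
restriction of a section of $N$ that vanishes along $kD$.
\end{lem}

\begin{proof}
Suppose that $\ddiv u=jD+R$ with $R\geq0$ and $0\leq j<k$. By induction on $j$, it
is enough to extend $u|_S$ to a section of $N-(j+1)D$. As a section of
$(N-(j+1)D)|_S$, it has the divisor $R_S:=(R-D)|_S\geq0$.

Write $\Gamma=P+D+\Gamma'$, where $P$ is the sum of the components containing $S$.
For a small rational $\eta>0$ set
$$
B:=(1-\eta)\Gamma'+\tfrac1{2m}D+\bigl(1-\tfrac1m\bigr)R.
$$
From $N\sim_\Q K_Z+\Gamma+A+(1-\frac1m)(jD+R)$ we get
$$
N-(j+1)D\sim_\Q K_Z+P+B+\bigl(A-\tfrac{2j+1}{2m}D+\eta\Gamma'\bigr).
$$
The last term is ample, because $0<\frac{2j+1}{2m}<\epsilon$. Moreover
$$
B|_S=\bigl((1-\eta)\Gamma'+(1-\tfrac1{2m})D\bigr)\big|_S
+\bigl(1-\tfrac1m\bigr)R_S .
$$
The first summand has snc support and coefficients $<1$, so
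$\J(S,B|_S)\supset\OO_S(-R_S)$. Our section therefore lies in the multiplier ideal,
and it extends by Kawamata--Viehweg vanishing; see Lemma \ref{standard} below.
\end{proof}

\begin{defn}
Let $D$ be an irreducible component of $\rd\Gamma$. We say that $D$ \emph{blocks} a
stratum $S$ at a class $L$ if $L\in C_S$ but $L-\lambda D\notin C_S$ for all
$\lambda>0$. This is unaffected by rescaling $L$.
\end{defn}

\begin{prop}\label{pairing}
Let $L=K_Z+\Gamma+A$, where $A$ is an ample class. Let $D$ be an irreducible
component of $\rd\Gamma$ and $S\not\subset D$ a stratum. If $D$ blocks $S$ at $L$,
then it blocks exactly one component of $S\cap D$. Otherwise it blocks none.
\end{prop}

\begin{proof}
Fix a small rational $\epsilon>0$. Then let $L'$ run through a sequence of
$\Q$-divisors converging to $L$, with $L'-L$ ample. Since $A-\epsilon D$ is ample,
Lemma \ref{lifting} applies to every $L'$ with this same $\epsilon$. Below, $T$
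denotes a component of $S\cap D$. The lemma gives the following.
\begin{enumerate}
\item Suppose that a section of $mL'$ is nonzero on $S$ and its restriction
vanishes along $jD|_S$, where $0\leq j\leq\epsilon m$. Then
$L'-\frac jmD\in C_S$. If the restriction has order exactly $j$ along $T$, then
$L'-\frac jmD\in C_T$.
\end{enumerate}
From now on $m$ is sufficiently divisible, depending on $L'$, and $k:=\epsilon m$.
\begin{enumerate}\setcounter{enumi}{1}
\item If $L\in C_T$, then $mL'$ has a section $s_T$ that is nonzero on $T$ and has
multiplicity $\geq k$ along the other components of $S\cap D$.
\end{enumerate}
Indeed, these other components are strata disjoint from each other and from $T$.
Let $\pi:\tilde Z\to Z$ be their blow-up, with exceptional divisor $\tilde D$. Then
$\pi^*(K_Z+\Gamma)=K_{\tilde Z}+\pi^{-1}_*\Gamma+\tilde D$, and
$\pi^*A-\epsilon\tilde D$ is ample as $\epsilon$ is small. By (\ref{cones}.2) some
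section of $mL'$ is nonzero on $T$. Apply Lemma \ref{lifting} on $\tilde Z$ to this
section, the stratum $T$ and the divisor $\tilde D$. The vanishing hypothesis is
empty, and we obtain (2).

\smallskip
{\it Existence.} Assume that $S$ is blocked. Choose a section of $mL'$ that is
nonzero on $S$, and let $j\leq k$ be maximal such that its restriction vanishes
along $jD|_S$. By (1), every limit point $\lambda$ of the numbers $j/m$ satisfies
$L-\lambda D\in C_S$. So $j/m\to0$, and eventually $j<k$. Then (1) gives
$L'-\frac jmD\in C_T$ for some $T$. One $T$ occurs infinitely often, and for it
$L\in C_T$. It is blocked because $C_T\subset C_S$.

\smallskip
{\it Uniqueness.} Assume that $L\in C_T\cap C_{T'}$ for two components $T\neq T'$.
The section $s_Ts_{T'}$ of $2mL'$ is nonzero on $S$, and its restriction vanishes
along $kD|_S$. By (1), $L'-\frac\epsilon2D\in C_S$. Passing to the limit, we see that
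$S$ is not blocked.

\smallskip
{\it The unblocked case.} Assume that $S$ is not blocked and that $L\in C_T$. Then
$L\in C_S$, and $L-\epsilon D\in C_S$ as $\epsilon$ is small. Work over an affine open
set meeting $q(T)$. By (\ref{cones}.2), some section $u$ of $mL'$ vanishes along
$kD$ and is nonzero on $S$. Let $a\geq k$ be the order of $u|_S$ along $T$, and
consider the section
$$
s_T^{\,a-k}\,u^k\quad\text{of}\quad amL'.
$$
Its restriction to $S$ has order exactly $ak=\epsilon\cdot am$ along $T$, and order
at least $(a-k)k+k^2=ak$ along the other components. By (1),
$L'-\epsilon D\in C_T$. Passing to the limit, we see that $T$ is not blocked.
\end{proof}

\begin{cor}\label{wall}
Let $L$ and $D$ be as above, and let $E$ be reduced with $D\leq E\leq\rd\Gamma$. Then
deleting from $\Sigma_E(L)$ the cells of the strata blocked by $D$ is a collapse.
\end{cor}

\begin{proof}
A stratum $T\subset D$ is a component of $S\cap D$ for a unique stratum
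$S\not\subset D$. So Proposition \ref{pairing} arranges the blocked strata of $E$ in
pairs $(S,T)$. Here $S\neq Z$, by (\ref{cones}.1). Delete the pairs in order of
increasing $\dim S$.

When the turn of $(S,T)$ comes, let $V\subsetneq S$ be a stratum whose cell is still
present. Then $L\in C_V\subset C_S$, so $V$ is blocked and belongs to a remaining
pair $(S',T')$. As $\dim S'\geq\dim S>\dim V$, we have $V=T'$ and $\dim V=\dim S-1$.
Thus $V$ is a blocked component of $S\cap D$, that is, $V=T$. So each deletion is
an elementary collapse.
\end{proof}

It remains to find a segment along which every change of $\Sigma_E(L)$ is of this
kind.

\begin{thm}\label{segment}
Let $Z$ be a log resolution of $(X,\Delta)$ and $E=\sum E_i\leq\rd{\Gamma_Z}$ a
reduced divisor. Write
$$
G:=K_Z+\Gamma_Z-q^*(K_X+\Delta)=\textstyle\sum g_iE_i+G',
$$
where $G'$ involves no $E_i$. Let $M=\sum m_iE_i$ with all $m_i>0$ rational, and let
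$0\leq s\leq t$ be rational. Assume that
\begin{enumerate}
\item $G'\geq0$ and $-M$ is nef, and
\item every $q(E_i)$ is contained in some $q(E_j)$ with $tg_j<m_j$.
\end{enumerate}
Then $\Sigma_E(sG-M)$ collapses to $\Sigma_E(tG-M)$, and every vertex $E_i$ of the
latter satisfies $tg_i<m_i$.
\end{thm}

\begin{proof}
{\it Step 1. If $r\in[0,t]$ is rational and $rG-M\in C_{E_i}$, then $rg_i<m_i$.}

Take $j$ as in (2); then $rg_j<m_j$. Choose an irreducible subvariety $V\subset E_j$
with $q(V)=q(E_i)$, and work over an affine open set $X_0$ meeting $q(E_i)$. Write a
member of $|rG-M|_\Q$ as $B=rG-M+\frac1k\ddiv f$. Since $G$ is exceptional and $X$ is
normal, $f$ is regular on $X_0$. Izumi's inequality gives
$$
k(m_j-rg_j)\leq\ord_{E_j}f\leq\mult_Vf\leq C\ord_{E_i}f,
$$
with $C$ independent of $f$. So $\mult_{E_i}B\geq rg_i-m_i+(m_j-rg_j)/C$, and Lemma
\ref{criterion} gives the claim. The case $r=t$ is the assertion about vertices.

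\smallskip
{\it Step 2. The choice of the segment.}

We may assume that $t>0$. For a stratum $S$ of $E$ and an ample class $H$, put
$$
\tau_S(H):=\max\{r\in[0,t]:H+rG\in C_S\}.
$$
This function on the ample cone is positive and concave, hence continuous. For
$r\in[0,t]$, we have $H+rG\in C_S$ iff $r\leq\tau_S(H)$.

Take $H=A-M$ with $A$ a small ample class. By (\ref{cones}.3), it is enough to
collapse $\Sigma_E(H+sG)$ to $\Sigma_E(H+tG)$. If $tg_i\geq m_i$, Step 1 shows that
$\frac{m_i}{g_i}G-M$ is outside the closed cone $C_{E_i}$, and so is
$H+\frac{m_i}{g_i}G$. Hence, for all $i$ and all real $r\in[0,t]$,
\begin{equation}\tag{$*$}
H+rG\in C_{E_i}\ \Longrightarrow\ rg_i<m_i .
\end{equation}
The boundaries of the closed sets $\{\tau_S=\tau_T\}$ are nowhere dense. We choose
$A$ so that $H$ avoids them. Then any two of the functions $\tau_S$ that agree at $H$
agree near $H$.

\smallskip
{\it Step 3. If $r:=\tau_S(H)<t$, then some $E_i$ blocks $S$ at $L:=H+rG$.}

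Let $\mathcal T$ be the set of classes $\xi$ such that $L+\lambda\xi\in C_S$ for some
$\lambda>0$. It is a convex cone containing $C_S$ and $-L$. As $\Gamma_Z$ has snc
support, $G'$ does not contain $S$, so $G'\in C_S$. Therefore
$$
\textstyle\sum_i(m_i-rg_i)E_i=A+rG'-L\in\mathcal T.
$$
Suppose that no $E_i$ blocks $S$, that is, $-E_i\in\mathcal T$ for all $i$. If
$E_i\not\supset S$, then also $E_i\in\mathcal T$. If $E_i\supset S$, then its
coefficient in the sum is positive by $(*)$. So any term of the sum can be
cancelled within $\mathcal T$, and we get $E_i\in\mathcal T$ for $E_i\supset S$ as
well. Now $\mathcal T$ contains $G'$ and all $\pm E_i$, hence $G$. This contradicts
the maximality of $r$.

\smallskip
{\it Step 4. The collapse.}

Keep $S$, $r$ and $L$ as in Step 3, and let $D=E_i$ block $S$ at $L$. By continuity,
$D$ blocks a stratum $T$ of $E$ at $L$ iff
$$
\tau_T(H)=r\quad\text{and}\quad\tau_T(H-\lambda D)<r\ \text{ for all small }\lambda>0.
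$$
The first condition implies that $\tau_T=\tau_S$ near $H$, so it implies the second.
Thus the blocked strata are exactly those with $\tau_T(H)=r$. Since
$L\equiv r(K_Z+\Gamma_Z+\frac1rH)$, Corollary \ref{wall} collapses
$\{v_T:\tau_T(H)\geq r\}$ to $\{v_T:\tau_T(H)>r\}$. Do this for the finitely many
values $r=\tau_S(H)$ in $[s,t)$, in increasing order.
\end{proof}

We still owe the standard extension statement quoted in Lemma \ref{lifting}.

\begin{lem}\label{standard}
Assume that $X$ is affine. Let $P=P_1+\dots+P_c$ be a reduced snc divisor on $Z$ and
$S$ a component of $P_1\cap\dots\cap P_c$. Let $B\geq0$ be a $\Q$-divisor not
containing $S$, and $N$ an integral divisor with $N-(K_Z+P+B)$ ample. Then every
global section of $\OO_S(N)\otimes\J(S,B|_S)$ extends to a section of $N$ on $Z$.
\end{lem}

\begin{proof}
Let $\mu:Z'\to Z$ be a log resolution of $P+B$ obtained by blowing up centers over
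$\supp B$. Let $P'$ and $S'$ be the birational transforms, write
$K_{Z'}+P'+B'=\mu^*(K_Z+P+B)$, and set $N':=\mu^*N-\rd{B'}$. For a suitable small
exceptional $\Q$-divisor $F\geq0$,
$$
N'=K_{Z'}+P'+\{B'\}+F+(\text{ample}).
$$
Let $S_i$ be the component of $P'_1\cap\dots\cap P'_i$ containing $S'$, so that
$S_0=Z'$ and $S_c=S'$. By adjunction, $N'|_{S_i}-S_{i+1}$ is the sum of $K_{S_i}$, a
boundary with snc support, and an ample divisor. After lowering the coefficients of
the boundary slightly, Kawamata--Viehweg vanishing shows that its $H^1$ is zero. So
$H^0(Z',N')\to H^0(S',N')$ is onto. Finally,
$\mu_*\OO_{S'}(N')=\OO_S(N)\otimes\J(S,B|_S)$ by adjunction, and
$\mu_*\OO_{Z'}(N')\subset\OO_Z(N)$ because $B\geq0$.
\end{proof}

\section{Proofs of the main theorems}

\begin{say}[Proof of Theorem \ref{technical}]
A component of $E$ is either exceptional or the transform of a component of
$\rd\Delta$, so $E\leq\rd{\Gamma_Z}$. The divisor $G$ of Theorem \ref{segment} is
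supported on $\rd{\Gamma_Z}$, and its coefficients there are the log discrepancies.
Hence every component of $\rd{\Gamma_Z}-E$ has positive coefficient in $G'$, and $W$
is the union of the $q(E_j)$ with $g_j\leq0$. So Theorem \ref{segment} applies for
every $t\geq s$. For large $t$, (\ref{cones}.3) gives
$$
\Sigma_E(tG-M)=\Sigma_E\bigl(G-\tfrac1tM\bigr)=\Sigma_E(G).
$$
As in Step 1 above, each member of $|G|_\Q$ has the form $G+\frac1k\ddiv f$ with $f$
regular, so it contains $G'$. By Lemma \ref{criterion}, $\Sigma(G)$ has no vertex
outside $\D(E)$. Thus $\Sigma_E(G)=\Sigma(G)=\Sigma(K_Z+\Gamma_Z)$. For $s=0$, note
that $\Sigma_E(-M)=\D(E)$. \qed
\end{say}

\begin{say}[Comparing models]\label{compare}
Let $W\subsetneq X$ be any closed set and $p:Y\to X$ a proper birational morphism.
Suppose that $\supp p^{-1}(W)=\rd\Theta$ for some dlt pair $(Y,\Theta)$. Let $Z$ be
a log resolution of $(Y,\Theta)$ on which the ideal of $W$ becomes invertible, say
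equal to $\OO_Z(-M)$. Then $-M$ is nef over $X$, hence over $Y$.

The pair $(Y,\Theta)$ has non-klt locus $\rd\Theta$ and is its own dlt modification.
So Theorem \ref{technical} and (\ref{invariance}.1), applied over $Y$, show that
$\D(\supp M)$ collapses to a subdivision of $\D(\rd\Theta)$. Two such models $Y$ have
a common $Z$, so the simple-homotopy type of $\D(\rd\Theta)$ depends only on
$W\subset X$.
\end{say}

Here is the theorem for arbitrary pairs. Remark \ref{wording} compares its wording
with that of \cite[Thm.28]{dFKX}.

\begin{thm}\label{general}
Let $(X,\Delta)$ be a pair with non-klt locus $W$, and let $p:Y\to X$ be a proper
birational morphism from a normal variety.
\begin{enumerate}
\item If $Y$ is a dlt modification, then $\D(\rd{\Gamma_Y})$ represents
$\DMR(X,\Delta)$.
\item If $E:=\supp p^{-1}(W)$ equals $\rd\Theta$ for some dlt pair $(Y,\Theta)$, then
$\D(E)$ has the simple-homotopy type of $\DMR(X,\Delta)$.
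\item Suppose that $(Y,\Gamma_Y)$ is dlt, that $p$ is projective and an isomorphism
away from $W$, and that $X$ is $\Q$-factorial. Then
$E:=\rd{\Gamma_Y}$ equals $\supp p^{-1}(W)$, and $\D(E)$ collapses to a subcomplex
representing $\DMR(X,\Delta)$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) is (\ref{invariance}.1).

For (2), choose $Z$ in Paragraph \ref{compare} to be a log resolution of $(X,\Delta)$
as well. Then $\D(\supp M)$ collapses to a subdivision of $\D(E)$. By Theorem
\ref{technical}, applied over $X$, it also collapses to a representative of
$\DMR(X,\Delta)$.

For (3), let $H$ be $p$-ample and set
$$
M_Y:=(p^*p_*H-H)+p^*\rd\Delta .
$$
Then $-M_Y$ is $p$-ample. The first summand is exceptional, and it is effective by
the negativity lemma \cite[3.39]{KM}. It is negative on every contracted curve, so
its support is the whole exceptional set. Thus $\supp M_Y=E$, and $p$ maps
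$Y\setminus E$ isomorphically to an open set on which $(X,\Delta)$ is klt. Since
$p(E)\subset W$, we get $E=\supp p^{-1}(W)$.

Let $\alpha:Z\to Y$ be a log resolution of $(Y,\Gamma_Y)$ that is an isomorphism over
the snc locus. Then $K_Z+\Gamma_Z=\alpha^*(K_Y+\Gamma_Y)+F$, where every
$\alpha$-exceptional divisor has positive coefficient in $F$. By Lemma
\ref{subdivision}, the strata not contained in $\supp F$ form a subdivision of
$\D(E)$. It has no new vertices, so it is $\D(E)$ itself. For small rational $s>0$,
$$
s(K_Z+\Gamma_Z)-\alpha^*M_Y=\alpha^*(\text{ample})+sF .
$$
So Corollary \ref{exceptional} gives
\begin{equation}\tag{$**$}
\Sigma\bigl(s(K_Z+\Gamma_Z)-\alpha^*M_Y\bigr)=\D(E).
\end{equation}
Now apply Theorem \ref{technical} with $M=\alpha^*M_Y$.
\end{proof}

\begin{say}[Proof of Theorem \ref{isolated}]
Take $\Delta=0$, and shrink $X$ so that it is smooth away from $0$. If $K_Y+E$ is
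$p$-nef, then over $X\setminus\{0\}$ the divisor $K_Y-p^*K_X$ is nef and has positive
coefficient along every exceptional divisor. By the negativity lemma there are no
such divisors. So $E=\Gamma_Y$ and $Y$ is a dlt modification.

If $X$ is not log terminal, then $W=\{0\}$. We set $\DMR(0\in X):=\DMR(X,0)$, and all
three claims are cases of Theorem \ref{general}.

Let $X$ be log terminal. On a log resolution, every component of $\Gamma_Z$ has
positive coefficient in $G$, so $\Sigma(G)=\emptyset$ by Corollary
\ref{exceptional}. By (\ref{invariance}.1), case (1) does not occur with
$E\neq\emptyset$.

Let $q:Z\to X$ be a log resolution that is an isomorphism away from $0$, and let
$M=\sum m_iE_i$ be effective, with support $q^{-1}(0)$ and with $-M$ ample. If the
$m_i$ are general, the ratios $m_i/g_i$ are distinct. Apply Theorem \ref{segment}
with $t$ just below the largest ratio. The final complex has at most one vertex.
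Hence $\Sigma(sG-M)$, if nonempty, collapses to a point whenever $s$ is rational and
$0\leq s<\max_i m_i/g_i$.

Such $Z$ and $M$ can be obtained by blowing up centers over $0$. Taking $s=0$ and
using Paragraph \ref{compare}, we get (2).

For (3), construct $M_Y$ and $\alpha:Z\to Y$ as in the proof of (\ref{general}.3).
Then $Z\to X$ is an isomorphism away from $0$, and $(**)$ holds as before. Fix $s$
so small that $sG-\alpha^*M_Y$ also has negative coefficients. Since $X$ is
$\Q$-factorial, there is an effective $q$-exceptional $M_1$ with $-M_1$ ample. Take
$M_1$ small and general, and set $M:=\alpha^*M_Y+M_1$. By (\ref{cones}.3),
$\D(E)=\Sigma(sG-M)$, which collapses to a point. \qed
\end{say}

\begin{rem}\label{wording}
Theorem 28 of \cite{dFKX} is phrased in terms of the boundary
$E+p^{-1}_*\Delta^{<1}$, where $E$ is the divisorial part of $p^{-1}(W)$. Our part
(2) allows this boundary or any other. In part (3) this boundary equals $\Gamma_Y$.
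We have written out the projectivity of $p$ there; it is stated in
\cite[Thm.1.3]{dFKX} and is needed to run the MMP in the proof of
\cite[Thm.28.3]{dFKX}.

Part (1) is proved in \cite{dFKX} for dlt modifications, and it must be read that
way: it fails if exceptional divisors may be left out of the boundary. For example,
on $\mathbb A^3$ take
$$
\Delta=(z=0)+\tfrac12\bigl(xy(x-y)(x+y-z)=0\bigr),\qquad W=(z=0).
$$
The blow-up of the origin is a dlt modification, and its dual complex is a segment.
Now blow up the $z$-axis instead, with exceptional divisor $F$. The pair
$(Y,E+p^{-1}_*\Delta^{<1})$ is plt and its log canonical class is the $p$-ample class
$-\frac12F$, but $\D(E)$ is a point.
\end{rem}

\end{document}
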